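\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Stable Invariant Subspaces]{Stable Invariant Subspaces and \\ One-sided Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An invariant subspace $M$ of a Hilbert space operator $T$ is stable if every operator close to $T$ has an invariant subspace close to $M$ in the gap metric. We determine the stable subspaces of all compact operators and of all nonunitary isometries. Assuming that $T-\lambda$ or its adjoint is injective in the holes of the essential spectrum, we do the same for essentially normal operators and for operators with connected essential spectrum and finite indices. In the absence of isolated eigenvalues, the stable subspaces are the limits of those $M$ for which the left spectrum of the restriction misses the right spectrum of the quotient.
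\end{abstract}

\maketitle

\section{Introduction}

Throughout, $H$ denotes a separable complex Hilbert space of infinite dimension and $L(H)$ its algebra of bounded operators. Subspaces are closed, $P_M$ is the orthogonal projection onto $M$, and limits of subspaces refer to the gap metric
$$\theta(M,N)=\|P_M-P_N\| .$$
A member $M$ of the lattice $\Lat T$ of invariant subspaces of $T\in L(H)$ is called {\sl stable} (or norm-stable) if for each $\varepsilon>0$ there is $\delta>0$ such that every $T'$ with $\|T'-T\|<\delta$ has an invariant subspace $M'$ with $\theta(M,M')<\varepsilon$. It is {\sl Lipschitz stable} if one can achieve $\theta(M,M')\le c\|T'-T\|$ for a constant $c$. Limits of stable subspaces are stable, and $M$ is stable for $T$ exactly when $M^\perp$ is stable for $T^*$.

The left spectrum $\sigma_\ell(T)$ consists of the $\lambda\in\C$ for which $T-\lambda$ is not bounded below, and the right spectrum $\sigma_r(T)$ of those for which it is not onto. Both contain the boundary of $\sigma(T)$, and both are empty for the operator on the zero space. For $M\in\Lat T$ we write $T_M$ for the restriction of $T$ to $M$ and $T^M$ for its compression to $M^\perp$, and we put
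$$\Lambda(T,M)=\sigma_\ell(T_M)\cap\sigma_r(T^M).$$
The {\sl Wolf spectrum} $K=K(T)$ is the nonempty compact set where $T-\lambda$ is not semi-Fredholm. It is the intersection of the left and right spectra of $T$ in the Calkin algebra. The bounded components of $\C\setminus K$ will be called {\sl holes}. The index of $T-\lambda$ is constant on each hole, and $K$ is the essential spectrum $\sigma_e(T)$ when all these indices are finite.

The stable subspaces of a matrix were found by Bart, Gohberg and Kaashoek \cite{BGK} and by Campbell and Daughtry \cite{CD}; see also \cite[Chapter 15]{GLR}. The problem of describing them in infinite dimension goes back to Apostol, Foia\c{s} and Salinas \cite{AFS}. They showed that for a normal operator one gets the spectral subspaces of the open and closed parts of the spectrum. Conway and Hadwin \cite{CH} treated the unilateral shifts of finite multiplicity. Borichev, Hadwin and Yousefi \cite{BHY} treated the unilateral weighted shifts. They also proved that proper stable subspaces are finite dimensional if $\sigma(T)$ and $\sigma_e(T)$ are connected and all indices are $0$ or $1$. As far as we know, no description was available for general compact or essentially normal operators, or for the shift of infinite multiplicity.

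This paper has two parts. In the first one (Section 2) we give a necessary and sufficient condition for stability. It applies to all compact operators, to all nonunitary isometries, to Toeplitz operators with finite indices, and to pure hyponormal operators with finite indices or connected Wolf spectrum. When $T$ has no isolated eigenvalues it reads
$$M\mbox{ is stable}\quad\Longleftrightarrow\quad M=\lim M_n,\ \ M_n\in\Lat T,\ \ \Lambda(T,M_n)=\emptyset .$$
In general the approximation has to be possible for every choice of invariant flags in the root subspaces. This produces stable subspaces of a kind which does not occur for matrices.

The second part (Section 3) proves that $\Lambda(T,M)$ can be moved off the Wolf spectrum by a small change of the stable subspace $M$. Voiculescu's theorem allows us to attach two direct summands to $T$. We perturb them by shifts and couple them to $T$, in such a way that $T$ remains a subquotient of the perturbed operator. An invariant subspace of the latter then induces an invariant subspace of $T$ itself, with the required spectral property.

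We do not solve the problem for a completely arbitrary operator. The hypotheses that we need are listed in Section 2.2.

\section{The description of stable subspaces}

\subsection{Subspaces with disjoint one-sided spectra}

A restriction of an operator bounded below is bounded below, and a quotient of a surjection is onto. Therefore
\begin{equation}\label{incl}
\Lambda(T,M)\subseteq\sigma_\ell(T)\cap\sigma_r(T).
\end{equation}
If $H=H_1\dotplus H_2$ and $M=M_1\dotplus M_2$, where $M_i\subseteq H_i$ are all invariant, then
\begin{equation}\label{add}
\Lambda(T,M)=\Lambda(T_{H_1},M_1)\cup\Lambda(T_{H_2},M_2).
\end{equation}

The first lemma is the usual linearization of the Riccati equation; compare \cite[Chapter 15]{GLR} for matrices.

\begin{lem}\label{lip}
An invariant subspace $M$ of $T$ is Lipschitz stable if and only if $\Lambda(T,M)=\emptyset$.
\end{lem}

\noindent{\sl Proof. } Put $A=T_M$, $D=T^M$ and $B=P_MT|M^\perp$. By the theorem of Davis and Rosenthal \cite{DR}, the map $X\mapsto DX-XA$ on the operators from $M$ to $M^\perp$ is onto if and only if $\sigma_\ell(A)\cap\sigma_r(D)=\emptyset$. Write $E=(E_{ij})$ with respect to $M\oplus M^\perp$. The graph of $X$ is invariant for $T+E$ exactly when
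$$\Phi(E,X):=E_{21}+(D+E_{22})X-X(A+E_{11})-X(B+E_{12})X$$
vanishes. If $\Lambda(T,M)=\emptyset$, the map $(E,X)\mapsto(E,\Phi(E,X))$ has a surjective derivative at the origin. Graves' open mapping theorem \cite{Gra} then gives, for small $E$, a solution of $\Phi(E,X)=0$ with $\|X\|\le c\|E\|$.

Conversely, let $M$ be Lipschitz stable and take $E$ with the single nonzero entry $E_{21}=tZ$. For small $t>0$ there are solutions with $\|X_t\|=O(t)$. A weak cluster point $X$ of $-X_t/t$ as $t\to0$ satisfies $DX-XA=Z$. \qed
\bigskip

Disjointness of the one-sided spectra does not force the full spectra to be disjoint. The next lemma shows what happens when they meet.

\begin{lem}\label{wind}
Let $R$ be an operator on any Hilbert space, and let $N\in\Lat R$ with $\Lambda(R,N)=\emptyset$. If $\mu\in\sigma(R_N)\cap\sigma(R^N)$, then there is a closed curve $\gamma$, with nonzero winding number about $\mu$, such that $R-z$ is invertible on exactly one side for all $z\in\gamma$.
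\end{lem}

\noindent{\sl Proof. } Put $\alpha=\sigma_\ell(R_N)$, $\beta=\sigma_r(R^N)$ and $\Sigma=\sigma(R_N)\cap\sigma(R^N)$. Then $\partial\Sigma\subseteq\alpha\cup\beta$. Choose $\eta>0$ such that the open $\eta$-neighborhoods of $\alpha$ and $\beta$ are disjoint. The set $\{z:0<\dist(z,\Sigma)<\eta\}$ contains a cycle winding once about each point of $\Sigma$. One of its closed curves, $\gamma$, has nonzero winding number about $\mu$. Being connected, $\gamma$ lies in one of the two neighborhoods.

Suppose that it lies in the neighborhood of $\beta$. Let $z\in\gamma$ and let $w\in\Sigma$ be nearest to $z$. Then $w\in\beta$, so the segment $[w,z]$ misses $\alpha$, and hence misses $\partial\sigma(R_N)$. Since $w\in\sigma(R_N)$, we get $z\in\sigma(R_N)\setminus\alpha$. As $z\notin\Sigma$, the operator $R^N-z$ is invertible. Thus $R-z$ is bounded below and not onto. In the other case the same argument shows that $R-z$ is onto and not injective. \qed

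\subsection{The main results}

Let $\sigma_0(T)$ be the part of $\sigma(T)$ in the unbounded component of $\C\setminus K$. It consists of isolated eigenvalues, which can accumulate only on $K$. For $\lambda\in\sigma_0(T)$, the Riesz projection $E_\lambda$ has a finite dimensional range $H_\lambda$. By Runge's theorem $E_\lambda$ is a limit of polynomials in $T$, so it leaves every member of $\Lat T$ invariant.

A {\sl flag system} $\F$ for $T$ assigns to each $\lambda\in\sigma_0(T)$ a chain $\F_\lambda$ of $T$-invariant subspaces of $H_\lambda$, one of each dimension from $0$ to $\dim H_\lambda$. We denote by $\Lat_\F T$ the set of all $M\in\Lat T$ such that
$$\Lambda(T,M)\subseteq\sigma_0(T)\quad\mbox{and}\quad M\cap H_\lambda\in\F_\lambda\ \mbox{ for all }\lambda\in\sigma_0(T).$$

We say that $T$ satisfies the {\sl Coburn alternative} if, for each $\lambda$ in a hole, $T-\lambda$ or $(T-\lambda)^*$ is injective. Equivalently,
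\begin{equation}\label{cob}
\sigma_\ell(T)\cap\sigma_r(T)=K\cup\sigma_0(T).
\end{equation}
We say that $T$ is {\sl normal on $K$} if, for each $\lambda\in K$, there are unit vectors $x_n$ tending weakly to $0$ with
$$\|(T-\lambda)x_n\|+\|(T-\lambda)^*x_n\|\to0 .$$
This is the case if $T^*T-TT^*$ is positive, or negative, modulo the compact operators. Indeed, for $\lambda\in K$ either norm can be made to tend to $0$ along a weakly null sequence, and the squares of the two norms differ by $\langle(T^*T-TT^*)x_n,x_n\rangle$.

We shall work under any one of the following hypotheses.
\begin{itemize}
\item[(H1)] $T$ is normal on $K$, and the holes of infinite index, if any, are simply connected.
\item[(H2)] $K$ is connected and all indices are finite.
\item[(H3)] $M$ or $M^\perp$ is finite dimensional.
\end{itemize}
Every essentially normal operator satisfies (H1). The condition on the holes in (H1) is also automatic when $K$ is connected.

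\begin{thm}\label{main}
Let $T\in L(H)$ satisfy the Coburn alternative, let $M\in\Lat T$, and assume {\rm(H1)}, {\rm(H2)} or {\rm(H3)}. Then $M$ is stable if and only if it belongs to the closure of $\Lat_\F T$ for every flag system $\F$.

In particular, if $\sigma_0(T)=\emptyset$, then $M$ is stable if and only if it is a limit of Lipschitz stable subspaces.
\end{thm}

The condition is sufficient for every operator. Its necessity rests on the next theorem, which does not require the Coburn alternative.

\begin{thm}\label{sep}
Let $M$ be a stable subspace of $T\in L(H)$, and assume {\rm(H1)}, {\rm(H2)} or {\rm(H3)}. For every $\varepsilon>0$ there are an open set $U\supseteq K$ and $\eta>0$ such that each $T_0$ with $\|T_0-T\|<\eta$ has an invariant subspace $L$ with
$$\theta(L,M)<\varepsilon\quad\mbox{and}\quad\Lambda(T_0,L)\cap U=\emptyset .$$
\end{thm}

The case (H2) is reduced to (H3) by the following lemma, which extends to arbitrary finite indices the dimension restriction of \cite{BHY}.

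\begin{lem}\label{conn}
Under {\rm(H2)}, every stable subspace has finite dimension or finite codimension.
\end{lem}

Theorem \ref{sep} and Lemma \ref{conn} are proved in Section 3.

\subsection{Proof of Theorem \ref{main}}

For a finite set $F\subseteq\sigma_0(T)$, put $E_F=\sum_{\lambda\in F}E_\lambda$.

\medskip
{\it Sufficiency.\/} Suppose that the condition holds and $M$ is not stable. Then there are $\varepsilon>0$ and $T_n\to T$ such that no invariant subspace of any $T_n$ is within $\varepsilon$ of $M$.

Fix $\lambda\in\sigma_0(T)$. For large $n$, the Riesz projection $E_{\lambda,n}$ of $T_n$ for a small disc about $\lambda$ is defined, and $E_{\lambda,n}\to E_\lambda$. Choose a complete flag of $T_n$-invariant subspaces in its range. Since these ranges tend to the finite dimensional space $H_\lambda$, a subsequence of the flags converges to a complete $T$-invariant flag $\F_\lambda$ in $H_\lambda$. By a diagonal argument we may assume convergence for all $\lambda$ at once. This defines a flag system $\F$.

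Take $L\in\Lat_\F T$ with $\theta(L,M)<\varepsilon/2$. The compact set $F=\Lambda(T,L)\subseteq\sigma_0(T)$ is finite. Put $E_{F,n}=\sum_{\lambda\in F}E_{\lambda,n}$ and
$$W_n=\sum_{\lambda\in F}E_{\lambda,n}E_\lambda+(I-E_{F,n})(I-E_F).$$
Then $W_n\to I$, and the operators $T_n'=W_n^{-1}T_nW_n$ tend to $T$ and commute with $E_\lambda$ for $\lambda\in F$. By the choice of $\F$, each $L\cap H_\lambda$, $\lambda\in F$, is a limit of $T_n'$-invariant subspaces of $H_\lambda$. The spectrum of $T_{\ker E_F}$ misses $F$, so (\ref{add}) gives
$$\Lambda(T_{\ker E_F},L\cap\ker E_F)=\emptyset .$$
By Lemma \ref{lip}, $L\cap\ker E_F$ is a limit of $T_n'$-invariant subspaces of $\ker E_F$. Adding these subspaces and applying $W_n$, we see that $L$ is a limit of invariant subspaces of the $T_n$. This is a contradiction.

\medskip
{\it Necessity.\/} Let $M$ be stable, fix $\F$ and $\varepsilon$, and take $U$ and $\eta$ from Theorem \ref{sep}. The set $F=\sigma_0(T)\setminus U$ is finite. For $\lambda\in F$, the matrix of $T-\lambda$ on $H_\lambda$ is strictly upper triangular in a basis adapted to $\F_\lambda$. Change its first superdiagonal slightly, so that no entry there vanishes. The invariant subspaces of the new matrix are exactly the members of $\F_\lambda$. Leaving $T$ unchanged on $\ker E_F$, we get a finite rank perturbation $T_0$ of $T$ with $\|T_0-T\|<\eta$. It has the same spectrum and the same projections $E_\lambda$ as $T$.

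Let $L\in\Lat T_0$ be given by Theorem \ref{sep}. It is the direct sum of $L\cap\ker E_F$ and of the spaces $L\cap H_\lambda\in\F_\lambda$, $\lambda\in F$. Hence $L\in\Lat T$. By (\ref{add}), $\Lambda(T,L)\subseteq F\cup\Lambda(T_0,L)$, and this set misses $U$. Now (\ref{incl}) and (\ref{cob}) give $\Lambda(T,L)\subseteq F$. Finally, if $\lambda\in\sigma_0(T)\setminus F$, then $L\cap H_\lambda$ is $\{0\}$ or $H_\lambda$, for otherwise (\ref{add}) would give $\lambda\in\Lambda(T,L)$. Thus $L\in\Lat_\F T$ and $\theta(L,M)<\varepsilon$. \qed

\subsection{Some classes of operators}

\begin{cor}\label{cpt}
Let $T$ be compact. Every stable subspace of $T$ has finite dimension or finite codimension. A finite dimensional $M\in\Lat T$ is stable if and only if, for every flag system, $M$ is a limit of finite sums of members of the flags.
\end{cor}

\noindent{\sl Proof. } Here $K=\{0\}$, there are no holes, and (H1) holds. The condition $\Lambda(T,L)\subseteq\sigma_0(T)$ says that $T_L$ is bounded below or $T^L$ is onto. As these operators are compact, this means that one of them is an invertible operator on a finite dimensional space. Hence the finite dimensional members of $\Lat_\F T$ are the finite sums of members of the flags, and the others have finite codimension. It remains to recall that dimension and codimension are locally constant for the gap metric. \qed
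\bigskip

The stable subspaces of finite codimension are obtained by applying the corollary to $T^*$.

For a matrix, $\Lat_\F T$ is finite, so the condition of Theorem \ref{main} says that $M$ belongs to all the sets $\Lat_\F T$. This is the criterion of \cite{BGK,CD}. In infinite dimension, the intersection over $\F$ cannot be interchanged with the closure.

\bigskip
\noindent{\bf Example.} Let $\Pi_n\subset\C^3$ be the plane $x_k=0$, where $k\equiv n\pmod 3$, and let $J_n$ be an isometry of $\C^2$ onto $\Pi_n$. On $\C^3\oplus\C^2\oplus\C^2\oplus\cdots$ define the compact operator
$$T(x,u_1,u_2,\dots)=\Big(\sum_{n\ge1}2^{-n}J_nu_n,\ 4^{-1}u_1,\ 4^{-2}u_2,\dots\Big).$$
The root subspace $H_{4^{-n}}$ is an eigenspace. It consists of the vectors with $x\in\Pi_n$, $u_n=2^{-n}J_n^*x$ and all other entries zero.

A flag system selects a line in $H_{4^{-n}}$, lying over a unit vector $v_n\in\Pi_n$. Some coordinate of $v_n$ has modulus at least $1/\sqrt2$, so $\dist(v_n,\Pi_m)\ge1/\sqrt2$ for $m=n+1$ or $m=n+2$. The sum of the selected line and $H_{4^{-m}}$ therefore tends to $M=\C^3\oplus0$. Hence $M$ is stable.

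On the other hand, a finite dimensional subspace belonging to every $\Lat_\F T$ is a sum of whole eigenspaces and has even dimension. Thus $M$ is at distance $1$ from $\bigcap_\F\Lat_\F T$. \qed
\bigskip

\begin{cor}
Let $T$ be a hyponormal operator without eigenvalues. Suppose that its indices are finite or that $K(T)$ is connected. Then the stable subspaces of $T$ are the limits of the invariant subspaces $L$ with $\sigma_\ell(T_L)\cap\sigma_r(T^L)=\emptyset$.
\end{cor}

\noindent{\sl Proof. } Both (H1) and the Coburn alternative hold, and $\sigma_0(T)=\emptyset$. \qed
\bigskip

For isometries no closure is needed. Below, $r(\cdot)$ is the spectral radius, taken to be $0$ on the zero space.

\begin{cor}
Let $V$ be a nonunitary isometry, of finite or infinite multiplicity. An invariant subspace $M\ne\{0\}$ of $V$ is stable if and only if $r(V^M)<1$. In that case it is Lipschitz stable.
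\end{cor}

\noindent{\sl Proof. } The set $K(V)$ is the unit circle, $\sigma_0(V)=\emptyset$, and (H1) and the Coburn alternative hold. Let $L\ne\{0\}$ be invariant. If $r(V^L)<1$, then $\Lambda(V,L)=\emptyset$, because $\sigma_\ell(V_L)$ lies in the unit circle.

Conversely, let $\Lambda(V,L)=\emptyset$. If $V_L$ were unitary, then $L$ would reduce $V$, and the right spectrum of the nonunitary isometry $V^L$ would be the closed unit disc. This is impossible. Hence $\sigma_\ell(V_L)$ is the whole circle, and the contraction $V^L$ has $r(V^L)<1$.

Finally, if $M\in\Lat V$ and $\theta(M,L)<1$ for such an $L$, then
$$\|(V^M)^n\|=\|(I-P_M)V^n\|\le\theta(M,L)+\|(V^L)^n\|<1$$
for large $n$. The result follows from Theorem \ref{main} and Lemma \ref{lip}. \qed
\bigskip

Let $\mathcal E(T)$ be the set of finite dimensional $L\in\Lat T$ such that $\ind(T-\lambda)$ is defined and positive for all $\lambda\in\sigma(T_L)$.

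\begin{cor}\label{toep}
Suppose that $T$ satisfies {\rm(H2)} and the Coburn alternative, and that $\sigma_0(T)=\emptyset$. Then $M$ is stable if and only if $M$ is in the closure of $\mathcal E(T)$ or $M^\perp$ is in the closure of $\mathcal E(T^*)$.
\end{cor}

\noindent{\sl Proof. } In view of Lemma \ref{conn}, Theorem \ref{main} and duality, it is enough to show that a finite dimensional $L\in\Lat T$ has $\Lambda(T,L)=\emptyset$ exactly when $L\in\mathcal E(T)$. Let $\lambda\in\sigma(T_L)$, so that $\lambda$ is an eigenvalue of $T$. If $T^L-\lambda$ is onto, the range of $T-\lambda$ has finite codimension, and so $\lambda\notin K$. By (\ref{cob}), $T-\lambda$ is then onto, and its index is positive. Conversely, if the index is positive, then $T-\lambda$ is onto by (\ref{cob}), and so is $T^L-\lambda$. \qed
\bigskip

\noindent{\bf Remark.} A Toeplitz operator on $H^2$ with a bounded scalar symbol has connected spectrum and connected essential spectrum, and it satisfies the Coburn alternative \cite[Chapter 7]{Dou}. Corollary \ref{toep} therefore applies to it whenever its indices are finite, for instance when the symbol is continuous.

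\section{Coupling an operator with shifts}

\subsection{Voiculescu's theorem}

Let $M$ be a stable subspace of $T$ and put $P=P_M$. Let $\A$ be the C$^*$-algebra generated by $I$, $T$, $P$ and the compact operators. By an {\sl essential representation} we mean a unital $*$-representation of $\A$, on a separable (possibly zero) Hilbert space, which vanishes on the compact operators.

\begin{lem}\label{voic}
If $\rho$ is an essential representation, then $M\oplus\Ran\rho(P)$ is a stable subspace of $T\oplus\rho(T)$.
\end{lem}

\noindent{\sl Proof. } By Voiculescu's theorem \cite{Voi} there are unitaries $W_n$ such that $\|W_naW_n^*-a\oplus\rho(a)\|\to0$ for all $a\in\A$. Let $\delta$ correspond to $\varepsilon$ in the definition of the stability of $M$, and let $\|T'-T\oplus\rho(T)\|<\delta$. For large $n$ we have $\|W_n^*T'W_n-T\|<\delta$. Hence $T'$ has an invariant subspace within $\varepsilon$ of $W_nM$. For large $n$ it is within $2\varepsilon$ of $M\oplus\Ran\rho(P)$. \qed

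\subsection{The coupled operator}

Extensions which remove a one-sided part of the spectrum were constructed by Read \cite{Rea}. The device of filling a cokernel by coupling with backward shifts appears in Badea and Mbekhta \cite[Theorem 3.4]{BaMb}. We use it in adjoint form, with small shifts placed inside a given operator. We write $R^{(\infty)}$ for the direct sum of countably many copies of $R$.

\begin{lem}\label{shift}
Let $H_0$ and $Y$ be separable Hilbert spaces, let $R\in L(Y)$ be of the form $Q^{(\infty)}$, and let $\delta>0$. There are $R'\in L(Y)$ and $C:H_0\to Y$ with $\|R'-R\|\le\delta$ and $\|C\|\le\delta$, an open set $U\supseteq\sigma_r(R)$, and $c>0$ such that
\begin{equation}\label{est}
\|h\|\le c\,\|(R'-\lambda)y+Ch\|\qquad(\lambda\in U,\ y\in Y,\ h\in H_0).
\end{equation}
\end{lem}

\noindent{\sl Proof. } If $Y=\{0\}$, take $U=\emptyset$. Otherwise put $s=\delta/3$, cover $\sigma_r(R)=\sigma_r(Q)$ by open discs of radius $s$ with centers $\lambda_1,\dots,\lambda_m\in\sigma_r(Q)$, and let $U$ be their union. Choose unit vectors $u_j$ with $\|(Q-\lambda_j)^*u_j\|\le s$.

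Let $S$ be the shift on the Hardy space $H^2(H_0)$, and fix an orthonormal basis of this space. To each pair consisting of an index $j$ and a basis vector $e$, assign its own summand of $Q^{(\infty)}$, and let $V_je$ be the vector $u_j$ placed in that summand. Then $V=(V_1,\dots,V_m)$ is an isometry from $H^2(H_0)^m$ into $Y$, and
$$\|V^*R-(\lambda_1\oplus\cdots\oplus\lambda_m)V^*\|\le s .$$
Regard $h\in H_0$ as a constant function, and define
$$\Delta=\bigoplus_{j=1}^m(\lambda_j+2sS),\qquad R'=(I-VV^*)R+V\Delta V^*,$$
$$Ch=\frac{s}{\sqrt m}\,V(h,\dots,h).$$
Then $\|R'-R\|\le3s$, $\|C\|\le s$ and $V^*R'=\Delta V^*$.

Let $|\lambda-\lambda_j|<s$ and $w=(\lambda-\lambda_j)/(2s)$. We have
$$V_j^*\big((R'-\lambda)y+Ch\big)=2s(S-w)V_j^*y+\frac{s}{\sqrt m}\,h .$$
The value of this function at $w$ is $sh/\sqrt m$. Since $|w|<1/2$, evaluation at $w$ has norm at most $2$. So (\ref{est}) holds with $c=2\sqrt m/s$. \qed
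\bigskip

Now let $R_0\in L(Y_0)$ and $R_1\in L(Y_1)$ both be of the form $Q^{(\infty)}$. Apply the lemma to $R_0$, obtaining $R_0'$, $C_0$ and $U_0\supseteq\sigma_r(R_0)$. Apply it also to $R_1^*$, and denote the result by $(R_1')^*$, $C_1^*$ and $\{\bar\lambda:\lambda\in U_1\}$, so that $U_1\supseteq\sigma_\ell(R_1)$. For $T_0\in L(H_0)$, the {\sl coupled operator} on $Y_0\oplus H_0\oplus Y_1$ is
$$T'=\left(\begin{array}{ccc}R_0'&C_0&0\\0&T_0&C_1\\0&0&R_1'\end{array}\right).$$
It is within $2\delta$ of $R_0\oplus T_0\oplus R_1$. Observe that $U_0$ and $U_1$ do not depend on $T_0$.

\begin{lem}\label{subq}
Let $M'\in\Lat T'$ and $P'=P_{M'}$. Suppose that $I-P'$ is bounded below on $Y_0$ and that $P'$ is bounded below on $Y_1$. Then
$$L=P_{H_0}\big(M'\cap(Y_0\oplus H_0)\big)$$
is a closed invariant subspace of $T_0$. It satisfies
\begin{equation}\label{perp}
H_0\ominus L=P_{H_0}\big(M'^\perp\cap(H_0\oplus Y_1)\big)
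\end{equation}
and $\Lambda(T_0,L)\cap(U_0\cup U_1)=\emptyset$.
\end{lem}

\noindent{\sl Proof. } The space $M_1=M'\cap(Y_0\oplus H_0)$ is invariant for $T'$. If $y+h\in M_1$, with $y\in Y_0$ and $h\in H_0$, then $(I-P')y=-(I-P')h$. Hence $\|y\|\le c_1\|h\|$ for a constant $c_1$. Thus $P_{H_0}$ is an isomorphism of $M_1$ onto $L$, and it intertwines $T'_{M_1}$ and $T_0$. So $L$ is closed and invariant. For $\lambda\in U_0$, (\ref{est}) gives
$$\|y+h\|\le(1+c_1)\|h\|\le(1+c_1)c\,\|(T'-\lambda)(y+h)\| .$$
Therefore $\sigma_\ell((T_0)_L)$ misses $U_0$.

Since $P'$ is bounded below on $Y_1$, the sum $M'^\perp+Y_1$ is closed, and so it equals $M_1^\perp$. A vector of $H_0$ is orthogonal to $L$ exactly when it lies in $M_1^\perp$. This proves (\ref{perp}). The first part of the proof, applied to $T'^*$ and $M'^\perp$, now shows that $(T_0-\lambda)^*$ is bounded below on $H_0\ominus L$ for $\lambda\in U_1$. That is, $\sigma_r((T_0)^L)$ misses $U_1$. \qed

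\subsection{One dimensional representations}

\begin{lem}\label{char}
Assume {\rm(H1)} and let $M$ be stable. For each $\lambda\in K$ there is a one dimensional essential representation $\rho_\lambda$ with $\rho_\lambda(T)=\lambda$.
\end{lem}

\noindent{\sl Proof. } For $\lambda\in K$, take vectors $x_n$ as in the definition of normality on $K$, and let $\varphi_\lambda$ be a weak-$*$ cluster point of the corresponding vector states on $\A$. The GNS representation $\rho_\lambda$ of $\varphi_\lambda$ is essential, and its cyclic unit vector $\xi_\lambda$ satisfies
$$\rho_\lambda(T)\xi_\lambda=\lambda\xi_\lambda,\qquad\rho_\lambda(T)^*\xi_\lambda=\bar\lambda\xi_\lambda .$$
Fix $\mu\in K$. It suffices to prove that $\varphi_\mu(P)\in\{0,1\}$. Indeed, $\xi_\mu$ is then an eigenvector of $\rho_\mu(P)$ as well, so it spans the space of $\rho_\mu$.

\medskip
{\it Construction of a subspace $L$.\/} Put $K_0=\{\lambda\in K:\varphi_\lambda(P)\le1/2\}$ and $K_1=K\setminus K_0$, and choose countable dense subsets $Z_i\subseteq K_i$. Let
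$$\rho=\Big(\bigoplus_{\lambda\in Z_0\cup Z_1}\rho_\lambda^{(\infty)}\Big)\oplus\rho_\mu^{(\infty)},\qquad\hat T=T\oplus\rho(T),\qquad\hat P=P\oplus\rho(P),$$
and denote by $H_*$ the space of the last summand $\rho_\mu^{(\infty)}$. Let $Y_i$ be the closed span of all the copies of the vectors $\xi_\lambda$, $\lambda\in Z_i$, outside $H_*$. Let $H_0$ be the orthogonal complement of $Y_0\oplus Y_1$; it contains $H$ and $H_*$.

These three spaces reduce $\hat T$, so $\hat T=R_0\oplus T_0\oplus R_1$. Here $R_i$ is diagonal, with eigenvalues of infinite multiplicity and spectrum $\overline{K_i}$. Distinct copies of the $\xi_\lambda$ lie in mutually orthogonal subspaces reducing $\hat P$. Therefore $I-\hat P$ is bounded below by $1/\sqrt2$ on $Y_0$, and so is $\hat P$ on $Y_1$.

Let $0<\varepsilon\le1/5$. By Lemma \ref{voic}, if $\delta$ is small enough, the coupled operator $T'$ has an invariant subspace $M'$ with $\|P'-\hat P\|<\varepsilon$. Then
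\begin{equation}\label{half}
\|(I-P')y\|\ge\tfrac12\|y\|\ \ (y\in Y_0),\qquad\|P'y\|\ge\tfrac12\|y\|\ \ (y\in Y_1).
\end{equation}
Lemma \ref{subq} gives $L\in\Lat T_0$ with $\Lambda(T_0,L)\cap K=\emptyset$.

\medskip
{\it Comparison of $P_L$ and $\hat P$ on $H_*$.\/} Let $\xi\in H_*$ be a unit vector and put $v=\hat P\xi\in H_*$. Then $\|P'v-v\|\le\varepsilon$, and so $\|P_{Y_1}P'v\|\le\varepsilon$. The adjoint of $P_{Y_1}:M'\to Y_1$ is $P'|Y_1$. By (\ref{half}), there is $u\in M'$ with $P_{Y_1}u=P_{Y_1}P'v$ and $\|u\|\le2\varepsilon$. The vector $P_{H_0}(P'v-u)$ belongs to $L$, whence $\dist(v,L)\le3\varepsilon$. In the same way, (\ref{perp}) gives $\dist(\xi-v,H_0\ominus L)\le3\varepsilon$. Consequently
\begin{equation}\label{six}
\|P_L\xi-\hat P\xi\|\le6\varepsilon .
\end{equation}

\medskip
{\it Passage to the Calkin algebra.\/} Let $\pi$ be a unital representation of $L(H_0)$ whose kernel is the ideal of compact operators. Put $R=\pi(T_0)$ and $N=\Ran\pi(P_L)\in\Lat R$. The operator $T$ is a direct summand of $T_0$. In turn, $T_0$ is a direct summand of $\hat T$, which is approximately unitarily equivalent to $T$. Hence $R-z$ is left (right) invertible if and only if $T-z$ is left (right) invertible modulo the compact operators. By (\ref{incl}), $\Lambda(R,N)\subseteq K$.

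On the other hand, $\pi$ preserves an inequality
$$P_L(T_0-z)^*(T_0-z)P_L\ge cP_L ,$$
and also the corresponding inequality for $(T_0-z)^*$ on $H_0\ominus L$. Thus $\Lambda(R,N)\subseteq\Lambda(T_0,L)$, and it follows that $\Lambda(R,N)=\emptyset$.

If $\mu$ belonged to $\sigma(R_N)\cap\sigma(R^N)$, Lemma \ref{wind} would give a closed curve winding about $\mu\in K$ and contained in a hole of infinite index. This is excluded by (H1). Therefore
$$N=(R-\mu)N\qquad\mbox{or}\qquad N^\perp=(R-\mu)^*N^\perp .$$

Let $\xi^{(n)}$ be the copies of $\xi_\mu$ in $H_*$ and let $G$ be the projection onto their closed span. Both $R-\mu$ and $(R-\mu)^*$ vanish on $\Ran\pi(G)$, so this space is orthogonal to $N$ or to $N^\perp$. In other words, $P_LG$ or $(I-P_L)G$ is compact. Hence $P_L\xi^{(n)}\to0$ or $(I-P_L)\xi^{(n)}\to0$. Since $\|\hat P\xi^{(n)}\|^2=\varphi_\mu(P)$ for all $n$, (\ref{six}) yields
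$$\min\{\varphi_\mu(P),1-\varphi_\mu(P)\}\le36\varepsilon^2 .$$
Letting $\varepsilon\to0$ ends the proof. \qed

\subsection{Proof of Lemma \ref{conn}}

As in \cite{BHY}, we approximate by operators with few invariant subspaces. Three known results are needed. The first two are special cases of the Similarity Orbit Theorem \cite{AHV}, \cite[Theorem 9.2]{AFHV}, and the third is in \cite[Section 2]{BHY}.
\begin{itemize}
\item[a)] If $D$ is normal and $\sigma(D)\subseteq K(X)$, then $X$ is a limit of operators similar to $X\oplus D$.
\item[b)] Suppose that $\sigma_e(B)$ has no isolated points, and that $B-\lambda$ is left or right invertible whenever it is semi-Fredholm. Suppose that $X$ has no isolated eigenvalue of finite algebraic multiplicity, that $K(X)$ is connected and contains $\sigma_e(B)$, and that $\ind(X-\lambda)=\ind(B-\lambda)$ off $K(X)$. Then $X$ is a limit of operators similar to $B$.
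\item[c)] An operator with connected spectrum, connected essential spectrum and all indices zero is a limit of operators whose nonzero invariant subspaces have finite codimension.
\end{itemize}

Assume (H2), and suppose that $M$ is stable while $M$ and $M^\perp$ are both infinite dimensional. Let $\rho$ be the sum of countably many copies of an essential representation whose kernel is exactly the compact operators. Denote its space by $Y$, and put $R=\rho(T)$ and $N=\Ran\rho(P)$. Then $\sigma(R)=K(R)=K$, and $N$ and $Y\ominus N$ are infinite dimensional. By Lemma \ref{voic}, $M\oplus N$ is stable for $T\oplus R$.

Let $\delta>0$, and let $D$ be a diagonal operator with spectrum $K$ and eigenvalues of infinite multiplicity. For $s>0$ there is a diagonal $D_s$ with $\|D_s-D\|\le s$ and
$$\sigma(D_s)=\sigma_e(D_s)=K^s:=\{z:\dist(z,K)\le s\}.$$
By a), for $s$ small enough, $T$ and $R$ are at distance less than $\delta$ from operators similar to $T\oplus D_s$ and $R\oplus D_s$, respectively.

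Only finitely many holes of nonzero index are not contained in $K^s$. Call them $G_j$, and their indices $n_j$. They are simply connected, because $K$ is connected. Choose a conformal map $f_j$ from a neighborhood of the closed unit disc into $G_j$, such that the image $\Omega_j$ of the open disc contains $G_j\setminus K^s$. Let $S$ be the simple unilateral shift. Let $B_j$ be the sum of $|n_j|$ copies of $f_j(S)$ if $n_j<0$, and of $f_j(S^*)$ if $n_j>0$. Finally, let $B_0$ be a normal operator whose spectrum is a small closed disc, contained in $K^s$ and disjoint from all the $\overline{\Omega_j}$.

The operator $T\oplus D_s$ has finitely many isolated eigenvalues of finite algebraic multiplicity. They lie outside $K^s$ and outside the $G_j$. After splitting them off, we can apply b) with $B=B_0\oplus\bigoplus_jB_j$. We can also apply b) to $R\oplus D_s$ with $B=B_0$. We obtain $T_1$ and $R_1$, at distance less than $\delta$ from $T$ and $R$, such that $R_1$ is similar to $B_0$ and $T_1$ is similar to $B'\oplus B_0$. Here $\sigma(B')$ is a finite disjoint union of closed Jordan domains and points, and it misses $\sigma(B_0)$.

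Let $E$ be the Riesz projection of $T_1\oplus R_1$ for $\sigma(B')$. Its range lies in $H$ and its kernel contains $Y$. On $\ker E$ the operator is similar to $B_0\oplus B_0$. By c), we can replace this part by an arbitrarily close operator whose nonzero invariant subspaces have finite codimension in $\ker E$. This gives $T'$ with $\|T'-T\oplus R\|<\delta$. We may assume that the spectrum of the new part lies in a closed disc disjoint from $\sigma(B')$. By Runge's theorem, $E$ is then a limit of polynomials in $T'$.

Consequently, every $M'\in\Lat T'$ either lies in $\Ran E\subseteq H$ or contains a subspace of finite codimension in $\ker E$. In the first case $M'\perp N$. In the second, $M'$ contains a nonzero vector of $Y\ominus N$. In both cases $\theta(M',M\oplus N)=1$. As $\delta$ is arbitrary, this contradicts the stability of $M\oplus N$. \qed

\subsection{Proof of Theorem \ref{sep}}

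We first find essential representations $\rho_0$ and $\rho_1$ with
\begin{equation}\label{cover}
\rho_0(P)=0,\qquad\rho_1(P)=I,\qquad K\subseteq\sigma_r(\rho_0(T))\cup\sigma_\ell(\rho_1(T)).
\end{equation}

Under (H1), each one dimensional representation of Lemma \ref{char} sends $P$ to $0$ or to $1$. This divides $K$ into two sets. For $i=0,1$, let $\rho_i$ be the direct sum of these representations over a countable dense subset of the set where $P$ is sent to $i$.

Under (H3), take an essential representation whose kernel is exactly the compact operators. The image of $T$ has $K$ in both its left and its right spectrum. Use this representation as $\rho_0$ if $\dim M<\infty$, and as $\rho_1$ if $\dim M^\perp<\infty$. Let the other one act on the zero space. By Lemma \ref{conn}, this also covers (H2).

Now put $R_i=\rho_i(T)^{(\infty)}$, acting on $Y_i$. By Lemma \ref{voic},
$$\hat M=\{0\}\oplus M\oplus Y_1$$
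is stable for $\hat T=R_0\oplus T\oplus R_1$. We may assume that $\varepsilon<1$. Choose $\eta>0$ such that every operator at distance less than $3\eta$ from $\hat T$ has an invariant subspace at distance less than $\varepsilon$ from $\hat M$. Carry out the construction of Section 3.2 with $H_0=H$ and $\delta=\eta$, and put $U=U_0\cup U_1$. By (\ref{cover}), $U\supseteq K$.

Let $\|T_0-T\|<\eta$. The coupled operator $T'$ built from $T_0$ satisfies $\|T'-\hat T\|<3\eta$, so it has an invariant subspace $M'$ with $\theta(M',\hat M)<\varepsilon$. Since $Y_0\perp\hat M$ and $Y_1\subseteq\hat M$, Lemma \ref{subq} applies. It gives $L\in\Lat T_0$ with $\Lambda(T_0,L)\cap U=\emptyset$.

It remains to estimate $\theta(L,M)$. The subspace $M'$ is the graph of an operator $X:M\oplus Y_1\to Y_0\oplus M^\perp$, and
$$\theta(M',\hat M)=\|X\|\,(1+\|X\|^2)^{-1/2}.$$
We have $M'\cap(Y_0\oplus H)=\{x+Xx:x\in M\}$. Hence $L$ is the graph of $P_{M^\perp}X|M$, whose norm is at most $\|X\|$. Thus $\theta(L,M)\le\theta(M',\hat M)<\varepsilon$. \qed

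\end{document}
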